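\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\diam{\operatorname{diam}}
\newcommand\E{E_\lambda}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\qfor{\quad\text{for }}

\begin{document}

\title[Slowly escaping sets of exponential functions]{An elementary proof that slowly escaping sets of exponential functions have dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith showed that, for the functions $\lambda e^z$, several sets of slowly escaping points have Hausdorff dimension $1$, as do certain sets of points with a common annular itinerary. We give a short, self-contained proof of these results. The lower bound comes from a H\"older map onto an interval, and the upper bound from a cover whose Hausdorff sum is bounded by an explicit product. No area estimates or distortion theorems are used. The proof needs no slow growth condition on the itinerary, and it applies to the whole of the slow and moderately slow escaping sets.
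\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the rate at which orbits tend to infinity under the \emph{exponential functions}
$$\E(z)=\lambda e^z, \qfor \lambda\in\C\setminus\{0\}.$$
The \emph{escaping set} of a transcendental entire function $f$ is
$$I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}.$$
McMullen's construction \cite{McM} gives $\dim_H I(\E)=2$, where $\dim_H$ is Hausdorff dimension, but the points he used escape very quickly. Slower orbits also exist. Rempe \cite{Rem} found orbits of $\E$ with essentially any prescribed rate of escape, and Rippon and Stallard \cite{RSslow} studied the same question for general functions. Bergweiler and Peter \cite{BP} proved, for a class of functions containing $\E$, that the escaping points which obey a given upper bound tending to infinity form a set of dimension at least $1$.

The \emph{slow} and \emph{moderately slow escaping sets} of \cite{RSslow} are
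\begin{align*}
L(f)&=\{z\in I(f): \exists R>1 \text{ s.t. } |f^n(z)|\le R^n, \text{ for } n\in\N\},\\
M(f)&=\{z\in I(f): \exists C>0 \text{ s.t. } |f^n(z)|\le \exp(e^{Cn}), \text{ for } n\in\N\},
\end{align*}
where $\N=\{1,2,\ldots\}$. Sixsmith \cite{Six} singled out the subsets
\begin{align*}
L_U(f)&=\{z:\exists R>1,\ C_1,C_2>0 \text{ s.t. } C_1R^n\le |f^n(z)|\le C_2R^n, \text{ for large } n\},\\
L_A(f)&=\{z:\exists R>1,\ p\in\N \text{ s.t. } n^{\log^{+p}(n)}\le |f^n(z)|\le R^n, \text{ for large } n\},\\
M_A(f)&=\{z:\exists p\in\N \text{ s.t. } e^{n\log^{+p}(n)}\le |f^n(z)|\le \exp(e^{pn}), \text{ for large } n\},
\end{align*}
where $\log^{+p}$ is the $p$th iterate of $\log^+x=\log\max\{x,1\}$. The definitions give
\begin{equation}\label{incl}
L_U(f)\subset L_A(f)\subset L(f)\subset M(f)\quad\text{and}\quad M_A(f)\subset M(f).
\end{equation}
He proved that his three sets have dimension $1$ when $f=\E$ \cite[Theorems 1.2--1.4]{Six}, and left the dimension of $L(\E)$ undetermined. Our argument treats all five sets together.

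\begin{theorem}\label{Tsets}
For every $\lambda\ne0$, each of the sets $L_U(\E)$, $L_A(\E)$, $M_A(\E)$, $L(\E)$ and $M(\E)$ has Hausdorff dimension $1$.
\end{theorem}

As in \cite{Six}, the lower bounds come from a theorem on annular itineraries, a notion due to Rippon and Stallard \cite{RSann}. Given $R>1$, divide the plane into the sets
$$A_0=\{z:|z|<R\}\quad\text{and}\quad A_m=\{z:R^m\le |z|<R^{m+1}\},\qfor m\in\N.$$
An \emph{annular itinerary} is a sequence $\underline t=t_0t_1t_2\ldots$ of non-negative integers, and we put
$$I_R(\underline t)=\{z:\E^n(z)\in A_{t_n}, \text{ for } n\ge0\}.$$
In Sixsmith's terminology, $\underline t$ is \emph{escaping} if $t_n\to\infty$. It is \emph{non-zero} if $t_n\geq 1$ for all $n$, and \emph{admissible} if $t_{n+1}<e^{t_n}$ for all $n$.

\begin{theorem}\label{Titin}
Let $\lambda\ne0$, and let $\underline t$ be an escaping annular itinerary.
\begin{enumerate}
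\item[(a)] For every $R>1$ we have $\dim_H I_R(\underline t)\le1$.
\item[(b)] If $\underline t$ is also non-zero and admissible, and $R\ge\max\{20,|\lambda|,1/|\lambda|\}$, then $\dim_H I_R(\underline t)=1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.5]{Six}, in which (b) carries the further hypothesis that $t_n/(t_1+\cdots+t_{n-1})\to0$. That hypothesis was removed by Bara\'nski and Karpi\'nska \cite[Theorem 3.1]{BK}, whose paper is the closest to this one. They also obtained dimension $1$ for a large class of subsets of $M(\E)$ on which a lower bound for the orbit is prescribed \cite[Theorem 2.11]{BK}. Their work covers thin annuli, packing dimension and non-autonomous iteration, none of which we consider.

What we offer is a simpler proof. In \cite{Six} the lower bound rests on McMullen's density criterion, an area estimate for preimages of half-annuli, and a distortion lemma for iterates. The upper bound uses the distortion lemma again, to compare successive generations of a cover. In \cite{BK} the lower bound is derived from a general dimension estimate whose proof takes several sections. Here both bounds follow from an estimate for the difference quotient of $\E$ itself, Lemma~\ref{Lquot}. The only result we quote is the countable stability of Hausdorff dimension.

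\begin{remark}
Several of our ingredients are familiar. Pulling back large rectangles by inverse branches is a standard way to build Cantor sets in this subject; see \cite{Kar,BP}. Estimating dimension by a H\"older map onto an interval is the classical argument that uses the Cantor function. Coding orbits by horizontal strips goes back to Devaney and Krych \cite{DK}, and series like \eqref{sigma} are basic to the work of Urba\'nski and Zdunik \cite{UZ}. The idea of weighing the modulus of one annulus against the radii of all the earlier ones, as in \eqref{upperhyp}, appears in \cite[Theorem 2.1]{BK}.
\end{remark}

Section~\ref{Sprelim} contains two short lemmas. We prove a general lower bound in Section~\ref{Slower} and a general upper bound in Section~\ref{Supper}. Theorems~\ref{Tsets} and~\ref{Titin} are deduced from these in Section~\ref{Sdim}.

\section{Preliminary results}\label{Sprelim}
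From now on $\lambda\neq 0$ is fixed, and for $z,w\in\C$ and $n\geq 0$ we write $z_n=\E^n(z)$ and $w_n=\E^n(w)$.

\begin{lemma}\label{Lquot}
For all $z,w\in\C$,
\begin{equation}\label{qup}
|z_1-w_1|\le \max\{|z_1|,|w_1|\}\,|z-w|.
\end{equation}
If $|\Imag(z-w)|\le1$, then also
\begin{equation}\label{qdown}
|z_1-w_1|\ge \tfrac12\min\{|z_1|,|w_1|\}\,|z-w|.
\end{equation}
\end{lemma}
\begin{proof}
We have
$$|z_1-w_1|=|z-w|\,\left|\int_0^1 |w_1|e^{u(z-w)}\,du\right|.$$
The modulus of the integrand moves monotonically from $|w_1|$ to $|z_1|$, which gives \eqref{qup}. If $|\Imag(z-w)|\le1$, then the integrand has argument in $[-1,1]$. Since $\cos 1>\frac12$, its real part is then at least half its modulus, which gives \eqref{qdown}.
\end{proof}

Recall that the Hausdorff dimension of a countable union is the supremum of the dimensions of its members; see \cite{Fal}. We need one other standard fact.

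\begin{lemma}\label{Lholder}
Let $X\subset\C$ and $\alpha,C>0$. If there is a map $\psi:[0,1)\to X$ such that
$$|x-x'|\le C|\psi(x)-\psi(x')|^\alpha,\qfor x,x'\in[0,1),$$
then $\dim_H X\ge\alpha$.
\end{lemma}
\begin{proof}
If $(U_i)$ is a countable cover of $X$, then the sets $\psi^{-1}(U_i)$ cover $[0,1)$. Hence $1\le\sum_i\diam\psi^{-1}(U_i)\le C\sum_i(\diam U_i)^\alpha$.
\end{proof}

\section{A lower bound for the dimension}\label{Slower}
The idea of this section is to let the digits of a real number choose branches of the logarithm. At step $n$ there are $a_n$ branches available, so we expand the number in the mixed base $a_0,a_1,\ldots$.

\begin{theorem}\label{Tlower}
Let $(a_n)_{n\ge0}$ be a sequence of positive integers, tending to infinity, such that
\begin{equation}\label{lowerhyp}
|\lambda|\le a_{n+1}\le \tfrac1{10}|\lambda|e^{a_n},\qfor n\ge0.
\end{equation}
Then the set $X=\{z:a_n\le|z_n|<10a_n, \text{ for } n\ge0\}$ satisfies $\dim_H X\geq 1$.
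\end{theorem}
\begin{proof}
Consider the rectangles
$$Q_n=\{z:0\le\Real z\le a_n,\ a_n\le\Imag z\le9a_n\}\subset\{z:a_n\le|z|<10a_n\}.$$
Choose $\theta_n\in[a_n,a_n+2\pi)$ with $\lambda e^{i\theta_n}=|\lambda|$. For each integer $j$ with $0\le j<a_n$, define a continuous branch of $\E^{-1}$ by
\begin{equation}\label{branch}
\phi_{n,j}(\zeta)=\log\frac{|\zeta|}{|\lambda|}+i(\theta_n+2\pi j+\arg \zeta),\qfor \zeta\in Q_{n+1},
\end{equation}
where $0<\arg \zeta\le\pi/2$. The real part lies in $[0,a_n]$, by \eqref{lowerhyp}. The imaginary part lies between $a_n$ and $a_n+2\pi a_n+\pi/2<9a_n$. Thus $\phi_{n,j}(Q_{n+1})\subset Q_n$.

Put $P_0=1$ and $P_{n+1}=a_0a_1\cdots a_n$. For each $x\in[0,1)$, fix an expansion
$$x=\sum_{n\ge0}\frac{j_n}{P_{n+1}},\quad\text{where } j_n\in\{0,1,\ldots,a_n-1\}.$$
The non-empty compact sets $\phi_{0,j_0}\circ\cdots\circ\phi_{n,j_n}(Q_{n+1})$ decrease with $n$. Let $z=\psi(x)$ be any point of their intersection. Then $z_n\in\phi_{n,j_n}(Q_{n+1})\subset Q_n$ for all $n$, so $\psi$ maps $[0,1)$ into $X$.

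Now take $x'\ne x$ in $[0,1)$, with digits $j_n'$, and put $w=\psi(x')$. Let $n$ be the first index for which $j_n\ne j_n'$, and set
$$\delta=\frac{|j_n-j_n'|}{P_{n+1}}\le\frac1{P_n}.$$
In each expansion the terms of index greater than $n$ have sum in $[0,1/P_{n+1}]$, so $|x-x'|\le2\delta$. On the other hand, by \eqref{branch} and then $n$ applications of \eqref{qup},
$$|j_n-j_n'|\le 2\pi|j_n-j_n'|-\frac\pi2\le|z_n-w_n|\le10^na_1\cdots a_n|z-w|,$$
and so $\delta\le10^n|z-w|$.

Let $\epsilon>0$. Since $a_k\to\infty$, the number $C=\sup_{k\geq 0} 10^kP_k^{-\epsilon}$ is finite, and
$$\left(\frac{|x-x'|}2\right)^{1+\epsilon}\le\delta^{\epsilon}\cdot\delta\le P_n^{-\epsilon}\,10^n|z-w|\le C|\psi(x)-\psi(x')|.$$
Lemma~\ref{Lholder} gives $\dim_H X\ge1/(1+\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\section{An upper bound for the dimension}\label{Supper}
For sequences $(a_n)_{n\in\N}$ and $(b_n)_{n\in\N}$ of real numbers with $0<a_n\le b_n$, let
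$$T_{a,b}=\{z:a_n\le|z_n|\le b_n, \text{ for all sufficiently large } n\}.$$
We cover this set by grouping together points whose first few iterates have the same imaginary parts, to the nearest integer. For $d>1$ and $r>0$, put
\begin{equation}\label{sigma}
\sigma_d(r)=\sum_{s\in\Z}\left(\frac6{r+|s|}\right)^d\le 6^d\left(r^{-d}+\frac{2r^{1-d}}{d-1}\right),
\end{equation}
where the inequality follows by comparison with an integral. In particular, $\sigma_d(r)$ is finite and tends to $0$ as $r\to\infty$.

\begin{theorem}\label{Tupper}
If $d>1$ and
\begin{equation}\label{upperhyp}
\left(1+\log\frac{b_{n+1}}{a_{n+1}}\right)^d\sigma_d(a_1)\cdots\sigma_d(a_n)\to0\quad\text{as } n\to\infty,
\end{equation}
then $\dim_H T_{a,b}\le d$.
\end{theorem}
\begin{proof}
Let $s(z)=\lfloor\Imag z+\frac12\rfloor$, and note that $|s(z)|\le2|z|$.

Since $\E$ omits $0$, any given point of $T_{a,b}$ satisfies $a_n\le|z_n|\le b_n$ for \emph{all} $n\in\N$ once finitely many terms of the two sequences are replaced by suitable positive rationals. There are only countably many such replacements, and none of them affects \eqref{upperhyp}. By countable stability, it is therefore enough to fix $s_0\in\Z$ and bound the dimension of
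$$X=\{z:s(z)=s_0 \text{ and } a_n\le|z_n|\le b_n, \text{ for } n\in\N\}.$$

For each $n\in\N$, this set is covered by the sets
$$X(s_1,\ldots,s_n)=\{z\in X:s(z_k)=s_k, \text{ for } 1\le k\le n\},\qfor (s_1,\ldots,s_n)\in\Z^n.$$
Let $z,w\in X(s_1,\ldots,s_n)$. Then $|\Imag(z_k-w_k)|\le1$, for $0\le k\le n$. Since $\Real(z_n-w_n)=\log|z_{n+1}/w_{n+1}|$, we have
$$|z_n-w_n|\le1+\log\frac{b_{n+1}}{a_{n+1}}.$$
For $1\le k\le n$, both $|z_k|$ and $|w_k|$ are at least $\max\{a_k,|s_k|/2\}\ge(a_k+|s_k|)/3$. So \eqref{qdown} gives
$$|z_{k-1}-w_{k-1}|\le\frac6{a_k+|s_k|}\,|z_k-w_k|.$$
Hence
$$\diam X(s_1,\ldots,s_n)\le\left(1+\log\frac{b_{n+1}}{a_{n+1}}\right)\prod_{k=1}^n\frac6{a_k+|s_k|}.$$
Raise this to the power $d$ and sum over $\Z^n$. The right-hand side becomes exactly the expression in \eqref{upperhyp}. Thus the sum of the $d$th powers of the diameters tends to $0$ as $n\to\infty$, and in particular the diameters tend to $0$ uniformly. It follows that $X$ has zero $d$-dimensional Hausdorff measure.
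\end{proof}

\begin{remark}
The general upper bound \cite[Theorem 4.1]{Six} is a special case. It concerns countable unions of sets $T_{a,b}$ for which $a_n\to\infty$ and $\log^+\log b_{n+1}=o(\log a_n)$. For any $d>1$, these conditions give $\log(b_{n+1}/a_{n+1})\le a_n^{(d-1)/d}$ for large $n$. By \eqref{sigma}, the first and last factors in \eqref{upperhyp} then have bounded product, while the product of the others tends to $0$.
\end{remark}

\section{Proofs of the dimension results}\label{Sdim}
It remains to choose the sequences. We begin with annular itineraries.

\begin{proof}[Proof of Theorem~\ref{Titin}]
For (a), take $a_n=R^{t_n}$ and $b_n=Ra_n$. Since $t_n\ge1$ for large $n$, we have $I_R(\underline t)\subset T_{a,b}$. For every $d>1$, the first factor in \eqref{upperhyp} is constant and $\sigma_d(a_n)\to0$. Hence $\dim_H I_R(\underline t)\le1$, by Theorem~\ref{Tupper}.

For (b), take instead $a_n=\lceil R^{t_n}\rceil$. Since $t_n\ge1$ and $R\ge\max\{20,|\lambda|\}$,
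$$|\lambda|\le R^{t_n}\le a_n\quad\text{and}\quad10a_n\le R^{t_n+1},\qfor n\geq 0.$$
Moreover $1/|\lambda|\le R$ and $t_{n+1}<e^{t_n}$, and $2e\log R\le R$ because $R\ge20$. Therefore
$$\log\frac{10a_{n+1}}{|\lambda|}\le(t_{n+1}+2)\log R\le2e^{t_n}\log R\le(2e\log R)^{t_n}\le R^{t_n}\le a_n.$$
So \eqref{lowerhyp} holds, and the set $X$ of Theorem~\ref{Tlower} lies in $I_R(\underline t)$. Thus $\dim_H I_R(\underline t)\ge1$, and equality follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsets}]
Let $R=\max\{20,|\lambda|,1/|\lambda|\}$. The itineraries given by $t_n=n+1$ and by $t_n=(n+2)^2$ are escaping and non-zero. They are admissible because $t_{n+1}\le\frac94t_n<e^{t_n}$. Points with the first itinerary satisfy $R\cdot R^n\le|z_n|<R^2\cdot R^n$, so they lie in $L_U(\E)$. Points with the second satisfy $e^{n\log n}\le|z_n|\le\exp(e^n)$ for large $n$, so they lie in $M_A(\E)$. By Theorem~\ref{Titin}(b), both $L_U(\E)$ and $M_A(\E)$ have dimension at least $1$.

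By \eqref{incl}, we need only show that $\dim_H M(\E)\le1$. Now $M(\E)$ is the union of the sets
$$Y_p=\{z\in I(\E):|z_n|\le\exp(e^{pn}), \text{ for } n\in\N\},\qfor p\in\N.$$
Given $p\in\N$ and $d>1$, choose $K\ge1$ so large that $\sigma_d(K)<e^{-pd}$. Take $a_n=K$ and $b_n=K\exp(e^{pn})$. Since the points of $Y_p$ escape, $Y_p\subset T_{a,b}$. The expression in \eqref{upperhyp} equals
$$\left(1+e^{p(n+1)}\right)^d\sigma_d(K)^n,$$
which tends to $0$. Theorem~\ref{Tupper} now gives $\dim_H Y_p\le d$ for every $p$ and every $d>1$, and so $\dim_H M(\E)\le1$.
\end{proof}

\end{document}
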